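\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RVput}{\ensuremath{\mathsf{RV\mbox{-}PUT}}\xspace}
\newcommand{\FUN}{\ensuremath{\mathsf{FUN}}\xspace}
\newcommand{\LC}{\textsc{LocalClocks}\xspace}
\newcommand{\NP}{\ensuremath{\mathtt{NP}}\xspace}
\newcommand{\NC}{\ensuremath{\mathtt{NC}}\xspace}
\newcommand{\Pref}{\mathcal{P}}

\title{Linear-Time Neutrality for the River Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The River Method chooses a winner by greedily building a tree in the margin graph of an election. Under Parallel-Universe Tiebreaking (PUT), an alternative wins if it is the root of this tree for some ordering of the tied edges. D\"oring, Malanowski, and Neubert showed that these winners can be found in polynomial time.

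We determine the optimal running time. Given the margins between $n$ alternatives, our deterministic word-RAM algorithm computes all PUT winners, together with a winning River diagram for each of them, in $O(n^2)$ total time. This is linear in the size of the input, and $\Omega(n^2)$ time is needed even to find one winner with a randomized algorithm. We also show that the winners can be computed in \NC. In contrast, deciding whether a given edge occurs in some River diagram is \NP-complete. Hence the exact union of all River diagrams, whose computation was left open, cannot be found in polynomial time unless $\mathtt{P}=\NP$.
\end{abstract}

\section{Introduction and Related Work}

A voting rule is \emph{neutral} if its outcome does not depend on the names of the alternatives. Rules that work through the pairwise majority comparisons one by one can lose this property when equally strong comparisons are put in a fixed order. \emph{Parallel-Universe Tiebreaking} (PUT) restores it by electing every alternative that wins under at least one order. There may be exponentially many orders, so it is natural to ask how much computation this form of neutrality costs. We answer this question, up to a constant factor, for the \emph{River Method} \cite{DBH}.

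\subsection{Computing Margin-Based Social Choice Functions}

Rules that depend only on the pairwise margins between the $n$ alternatives differ widely in their complexity.
\begin{itemize}
\item \textbf{Ranked Pairs} has a $\mathtt{P}$-complete winner problem for a fixed tiebreaker \cite{CLP} and an \NP-complete one under PUT \cite{BF}.
\item \textbf{Stable Voting} has a $\mathtt{PSPACE}$-complete winner problem \cite{DPT}.
\item \textbf{Beat Path} has an $\mathtt{NL}$-complete winner problem \cite{CLP}. All its winners can be found in expected time $O(n^2\log^4 n)$ \cite{SVX}, and one winner in expected time $O(n^2\log n)$ \cite{AEH}.
\item \textbf{River} can be computed in polynomial time even under PUT. This is the main result of D\"oring, Malanowski, and Neubert \cite{DMN}. Their Fused-Universe (\FUN) algorithm uses $O(n^2)$ graph searches per edge, which gives the bound $O(n^6)$. Malanowski \cite{Mal} builds a related \emph{semi-River diagram} and then tests each alternative by a separate run of River, which he implements in time $O(n^2\log n)$.
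\end{itemize}
The \FUN diagram contains all edges of all River diagrams, and possibly others. Computing the exact union is raised as future work in \cite{DMN}.

\subsection{Our Contribution}

Our main result is that all PUT winners of River can be computed and certified, up to a constant factor, in the time needed to read the margins.

\begin{theorem}[Main Theorem]\label{thm:main}
Given the margin matrix of an election with $n$ alternatives, a deterministic word-RAM algorithm computes the set of \RVput winners and, for every winner $a$, a River diagram with root $a$, in total time $O(n^2)$. Every algorithm that outputs even one winner with probability at least $2/3$ must read $\Omega(n^2)$ margins in the worst case.
\end{theorem}

We further show that the winners can be computed in $\mathtt{NC}^3$ (Theorem~\ref{thm:nc}), and that membership of an edge in the union of all River diagrams is \NP-complete (Theorem~\ref{thm:np}).

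Our starting point is a \emph{survival process}, a streamlined version of the constructions in \cite{DMN,Mal} that refers only to the strong components of a growing graph. Sorting the edges and maintaining the components with the algorithm of Bender et al.\ \cite{BFGT} would simulate it in time $O(n^2\log n)$. Both steps contribute a logarithmic factor. Our algorithm \LC avoids them by giving up the global order of the edges:
\begin{enumerate}
\item Each component has its own clock, which records how far its history is known.
\item Nested depth-first searches move the clocks forward until they find a component whose next step can be settled.
\item Only $O(n)$ such steps are needed, and each takes amortized time $O(n)$.
\end{enumerate}
The search combines Tarjan's bisection of the weight range for hierarchies of strong components \cite{Tar} with path-based and word-parallel depth-first search \cite{Gab,CM}. Tarjan's method needs all edges in advance. In our setting, the presence of an edge depends on the components formed earlier, and this is the difficulty that the clocks resolve.

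Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} presents the process, the algorithm, and its running time. Section~\ref{sec:correct} identifies the survivors with the winners and constructs the certificates. The parallel algorithm follows in Section~\ref{sec:nc}, the two hardness results in Section~\ref{sec:limits}, and open questions in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a set of $n\ge2$ \emph{alternatives}. A \emph{profile} $\Pref$ is a list of linear orders on $A$, one per voter. The \emph{margin} $m(x,y)$ is the number of voters ranking $x$ above $y$ minus the number ranking $y$ above $x$. The \emph{margin graph} has vertex set $A$ and edge set $E=\{(x,y)\mid x\ne y,\ m(x,y)\ge0\}$. Every antisymmetric matrix of even integers is the margin matrix of a profile, which can be built in time polynomial in $n$ and the largest entry. Indeed, as in \cite{McG}, the two ballots $x,y,z_1,\dots,z_{n-2}$ and $z_{n-2},\dots,z_1,x,y$ add $2$ to $m(x,y)$ and affect no other pair.

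A \emph{component} of a directed graph is a strongly connected component. An edge $(x,y)$ \emph{enters} a set $X$ if $x\notin X$ and $y\in X$. Every vertex reaches itself. Trees are directed away from their roots.

\paragraph{The River Method}
A \emph{tiebreaker} $\tau$ lists $E$ in order of nonincreasing margin. River starts with the empty graph on $A$ and considers the edges in this order. It accepts $(x,y)$ unless $y$ already has an incoming edge (\emph{branching condition}) or $y$ already reaches $x$ (\emph{cycle condition}). The accepted edges form the \emph{River diagram} of $\tau$. This is a spanning tree, since an edge between two remaining roots would have been accepted. Its root is the winner under $\tau$. The set of all alternatives that win under some tiebreaker is $\RVput(\Pref)$.

\paragraph{Times}
We give each edge a \emph{time} $\theta(x,y)\in\{1,\dots,T\}$ that is a strictly decreasing function of its margin. The tiebreakers are then the orderings by nondecreasing time. Two possible choices are $\theta(e)=1+\max_{f\in E}m(f)-m(e)$ and the rank of $m(e)$ among the distinct margins.

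\paragraph{Model of Computation}
The input is the $n\times n$ margin matrix, with one entry per machine word. We use the standard word RAM with word size $w\ge\log_2 n$, as in \cite{FW}, and make no other assumption on the number of voters. We need two published facts about this model, both deterministic. The highest set bit of a word can be found in constant time \cite{FW}. A set of at most $N$ words can be maintained under insertions and rank queries in time $O(1+\log N/\log w)$ per operation \cite{PT}.

\section{Simulating All Universes with Local Clocks}\label{sec:algo}

We define the survival process in Section~\ref{sub:process} and the state of the algorithm in Section~\ref{sub:state}. Section~\ref{sub:compute} shows that the algorithm simulates the process, and Section~\ref{sub:time} bounds its running time.

\subsection{The Survival Process}\label{sub:process}

\begin{definition}\label{def:process}
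Let $H_0=(A,\emptyset)$ and $S_0=A$. For $t\ge1$, obtain $H_t$ from $H_{t-1}$ by adding every edge $(x,y)$ of time $t$ with $y\in S_{t-1}$. Write $C_t(y)$ for the component of $y$ in $H_t$, and let
\[
S_t=\{y\in S_{t-1}\mid x\in C_t(y)\text{ for every edge }(x,y)\text{ of time }t\}.
\]
The elements of $S_T$ are the \emph{survivors}.
\end{definition}

We will often use two immediate consequences. An edge $(x,y)$ of time $r\le t$ belongs to $H_t$ if and only if $y\in S_{r-1}$. If $y\in S_t$, then every edge $(x,y)$ of time $r\le t$ satisfies $x\in C_r(y)$.

For example, let $(a,b),(b,c),(c,a)$ have margin $6$, let $(d,a)$ have margin $4$, and let $(b,d),(c,d)$ have margin $2$. The first three edges form a component and eliminate nobody. The edge $(d,a)$ enters this component and eliminates $a$. The last two edges make the graph strongly connected, so $d$ is not eliminated. The survivors are $b,c,d$.

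\subsection{Blocks, Clocks, and Clusters}\label{sub:state}

In this section, $T=2^L$ is the least power of two that bounds all times.

\paragraph{Blocks}
The algorithm partitions $A$ into \emph{blocks}. A block $B$ has a \emph{clock} $\ell(B)\in\{0,\dots,T\}$, and we write $\ell(v)=\ell(B)$ for $v\in B$. Let $F_t=\{v\mid \ell(v)\ge t\}$. Some vertices are \emph{marked}, meaning that they have survived up to their clock. The \emph{key} of $B$ is
\[
\kappa(B)=\min\{\theta(x,y)\mid (x,y)\in E\text{ enters }B\text{ and }y\text{ is marked}\},
\]
where $\min\emptyset=\infty$. Some edges are \emph{revealed}, and the searches use only these. A block is \emph{open} if its entering edges of time $\ell(B)+1$ have been revealed by line~\ref{ln:reveal} below. Initially, all blocks are singletons with clock $0$, no block is open, all vertices are marked, and no edge is revealed.

\paragraph{Clusters}
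For each \emph{level} $j\in\{0,\dots,L\}$, the \emph{$j$-deadline} $d_j(v)$ is the least multiple of $2^j$ greater than $\ell(v)$. For each $j$, the algorithm also partitions $A$ into \emph{$j$-clusters}, initially singletons. A cluster consists of vertices that are known to share a component by their deadline. More precisely, we maintain four invariants.
\begin{itemize}
\item[(I1)] Each block $B$ is a component of $H_{\ell(B)}$, and its marked vertices are $B\cap S_{\ell(B)}$. In particular, $\kappa(B)>\ell(B)$.
\item[(I2)] For every $t$, no edge of $H_t$ enters $F_t$.
\item[(I3)] If $B$ is not open, the revealed edges entering $B$ are the edges of $H_{\ell(B)}$ entering $B$. If $B$ is open, they are the edges of $H_{\ell(B)+1}$ entering $B$, and $\kappa(B)=\ell(B)+1$.
\item[(I4)] Each $0$-cluster is a union of blocks, and each $(j+1)$-cluster is a union of $j$-clusters. The vertices of a $j$-cluster $X$ have a common $j$-deadline $d_j(X)$ and lie in one component of $H_{d_j(X)}$.
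\end{itemize}
A $j$-cluster $X$ is \emph{sealed} if every revealed edge entering it starts in $F_{d_j(X)}$. It is \emph{idle} if it is a single block with $\kappa(X)>d_j(X)$, and \emph{busy} otherwise.

\subsection{Computing the Survivors}\label{sub:compute}

Algorithm~\ref{alg} works in \emph{rounds}. A round descends through the levels and finds a sealed busy cluster on each level, inside the one found on the level above. When it meets a sealed idle cluster, it moves the clock of that cluster directly to the deadline. Each round except the last ends by revealing edges or by carrying out one step of the survival process on one component. Clusters are kept from round to round and are never split.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwFor{Loop}{loop}{}{end}
\Loop{}{
  $W\gets A$\;
  \For{$j=L,L-1,\dots,0$}{
    start with an empty stack\;
    \Loop{}{
      \lIf{$j=L$ and all clocks equal $T$}{\Return the marked vertices}
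      $U\gets$ the vertices of $W$ whose $j$-deadline is least in $W$\;
      \lIf{the stack is empty}{push the $j$-cluster of a vertex of $U$}
      $X\gets$ the top of the stack\;
      \uIf{some revealed edge $(x,y)$ has $x\in U\setminus X$ and $y\in X$\label{ln:test}}{
        $Y\gets$ the $j$-cluster of $x$\;
        \lIf{$Y$ is not on the stack}{push $Y$}
        \lElse{\textbf{merge:} replace $Y$ and all clusters above it by their union}
      }
      \uElseIf{$X$ is idle}{
        \textbf{skip:} $\ell(X)\gets d_j(X)$, and pop $X$\;
      }
      \Else{
        $W\gets X$, and leave the inner loop\;
      }
    }
  }
  $t\gets d_0(W)$\;
  \uIf{$W$ contains a block $B$ that is not open and has $\kappa(B)=t$}{
    \textbf{reveal} all edges of time $t$ that enter $B$ at a marked vertex, and declare $B$ open\label{ln:reveal}\;
  }
  \Else{
    \textbf{commit:} unmark the head of every revealed edge of time $t$ that enters $W$, and replace the blocks in $W$ by one new block $W$ that has clock $t$ and is not open\;
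  }
}
\caption{\LC}\label{alg}
\end{algorithm}

\begin{lemma}\label{lem:inv}
Invariants \textup{(I1)--(I4)} hold throughout, and no clock exceeds $T$. During the search on level $j$, the following also hold.
\begin{itemize}
\item[\textup{(a)}] If $j<L$, then $W$ is a sealed busy $(j+1)$-cluster.
\item[\textup{(b)}] All clusters on the stack lie in $U$, and each except the lowest has a revealed edge into the one directly below it.
\item[\textup{(c)}] If $(x,y)$ is revealed, $y\in U$, and $x\notin U$, then $\ell(x)\ge d_j(y)$.
\item[\textup{(d)}] A skip changes no deadline of a level above $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The statements hold initially, and we use induction over the operations. Let $c$ be the common $j$-deadline of $U$. On level $L$, the termination test ensures $c=T$. On lower levels, $c\le d_{j+1}(W)\le T$. So no clock is moved past $T$.

Statement (c) follows from (a). If $x\in W\setminus U$, then $d_j(x)>c$ and hence $\ell(x)\ge c$. If $x\notin W$, then $j<L$ and $\ell(x)\ge d_{j+1}(W)\ge c$, as $W$ is sealed. Consequently, $X$ is sealed whenever the test in line~\ref{ln:test} fails. This gives (a) at the start of the next level, and it shows that the final set $W$ of a round is a sealed busy $0$-cluster. Pushes and merges preserve (b). So do skips, because deadlines never decrease and thus $c$ cannot change while the stack is nonempty.

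For skips and commits we use the following observation.
\begin{quote}
$(\ast)$ Suppose that $X$ lies in one component of $H_s$, is disjoint from $F_s$, and is entered in $H_s$ only by edges starting in $F_s$. Then $X$ is a component of $H_s$, and raising its clocks to $s$ preserves (I2).
\end{quote}
Indeed, a larger component would contain the tail of an edge entering $X$. Then $X$ would reach $F_s$ in $H_s$, contrary to (I2). Moreover, for $r\le s$, the edges of $H_r$ entering $X$ start in $F_s\subseteq F_r$, so no edge of $H_r$ enters $F_r\cup X$.

\subparagraph{Merge.}
By (b), the merged clusters have deadline $c$ and are joined in a cycle by revealed edges. Each of these edges enters a block with clock less than $c$, so it belongs to $H_c$ by (I3). The union therefore lies in one component of $H_c$. It also lies in $W$, so (I4) is preserved.

\subparagraph{Skip.}
Here $X$ is a sealed block with clock $\ell<c<\kappa(X)$, and it is not open. Up to time $c$, all edges to marked vertices of $X$ start in $X$. Hence $X\cap S_c=X\cap S_\ell$, and the same edges enter $X$ in $H_c$ as in $H_\ell$. These edges are revealed and thus start in $F_c$. By $(\ast)$, the set $X$ is a component of $H_c$, and (I1)--(I3) are preserved.

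Suppose that $j<L$ and $c=d_{j+1}(W)$. Then $W$ lies in one component of $H_c$, so $W=X$. But then $W$ is idle on level $j+1$, contrary to (a). Hence $c<d_{j+1}(W)$ if $j<L$. This proves (d), and it preserves (a) as well as (I4) on the levels above $j$. On each level up to $j$, the block $X$ is itself a cluster, so (I4) holds there too.

\subparagraph{Reveal.}
All clocks in $W$ equal $t-1$. By (I1), the newly revealed edges are exactly the edges of $H_t$ of time $t$ that enter $B$. Thus (I3) is preserved.

\subparagraph{Commit.}
Every block in $W$ is open or has key greater than $t$. In both cases, the revealed edges entering it are exactly the edges of $H_t$ entering it. Since $W$ is sealed, $(\ast)$ shows that $W$ is a component of $H_t$. The commit therefore unmarks exactly $W\cap(S_{t-1}\setminus S_t)$, and (I1)--(I3) are preserved. For (I4), consider the $i$-cluster containing $W$. If its deadline was $t$, it lies in one component of $H_t$ and thus equals $W$. Otherwise its deadline is unchanged.
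\end{proof}

\subsection{Computing the Survivors in Quadratic Time}\label{sub:time}

We first count the operations. A commit always creates a \emph{new} block in this count, even if the vertex set stays the same.

\begin{lemma}\label{lem:count}
Algorithm~\ref{alg} terminates. It creates at most $3n$ blocks and has at most $5n$ rounds. Once a block has been a cluster on the stack of level $j$, it is never skipped on a higher level. Each block is skipped at most once per level, and the inner loop has $O(n^2+nL)$ iterations in total.
\end{lemma}

\begin{proof}
A committed set $W$ is busy. So it either consists of several blocks, or it is one block with key $t$, in which case a vertex is unmarked. Hence there are at most $2n-1$ commits and $3n-1$ blocks. Each block is opened at most once, which gives at most $5n$ rounds.

Suppose that a block $B$ is a cluster on the stack of level $j<L$. If $W\ne B$, then $B$ will never be a cluster of a higher level, since clusters are never split. If $W=B$, the round continues on levels at most $j$ and ends by opening $B$ or by replacing it. An open block is never idle. In either case, $B$ is not skipped on a higher level afterwards.

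By Lemma~\ref{lem:inv}(d), the deadline $d_{j+1}(B)$ is constant from then on. A skip on level $j$ must therefore move the clock to $d_{j+1}(B)-2^j$, which can happen only once. A skip on level $L$ moves the clock to $T$, which also happens only once. So there are at most $3n(L+1)$ skips.

Counted as unions of two sets, the merges number at most $n-1$ per level. Every push is matched by a skip, by such a union, or by a cluster left on the stack at the end of a level. Apart from the top one, the clusters left on a level lie in the old set $W$ and outside the new one. Over all levels of a round, these clusters are therefore pairwise disjoint. Thus a round leaves at most $n+L+1$ clusters, and the bound follows.
\end{proof}

Next we maintain the keys without sorting. The data structure adapts Eppstein's quadtree for matrix minima \cite{Epp} to sets of rows, which we link as in a binomial heap.

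\begin{lemma}\label{lem:keys}
The keys of all blocks and the lists of edges in all reveals can be computed in total time $O(n^2)$.
\end{lemma}

\begin{proof}
Consider the matrix whose entry in row $y$ and column $x$ is $\theta(x,y)$ if $(x,y)\in E$, the vertex $y$ is marked, and $x$ is outside the block of $y$. All other entries are $\infty$. Pad the matrix with $\infty$ to $n'<2n$ columns, where $n'$ is a power of two.

A \emph{bundle} of rank $0$ is a single row, stored as an array of $n'$ cells. A bundle of rank $i+1$ consists of two disjoint bundles of rank $i$ and an array of $n'/2^{i+1}$ cells. Its cell $p$ holds the minimum of four child cells, namely cells $2p$ and $2p+1$ of the two smaller bundles. The rows of each block are partitioned into maximal bundles of distinct ranks. Their arrays have total length at most $2n'$, so the key of a new block is found in time $O(n)$. A key does not change during the life of its block.

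A commit on $W$ makes three kinds of updates.
\begin{enumerate}
\item For each old block $B\subseteq W$ and each $x\in W\setminus B$, set column $x$ to $\infty$ in the rows of $B$. Then recompute, from the bottom up, one cell in each of the fewer than $2|B|$ bundles inside $B$. Any two vertices join a common block at most once, so the total cost is $O(n^2)$.
\item For each newly unmarked $y$, set row $y$ to $\infty$ and recompute the arrays of all bundles containing it. This costs $O(\sum_i n'/2^i)=O(n)$ per vertex.
\item Link maximal bundles of equal rank until all ranks in $W$ are distinct. At most $n/2^i$ bundles of rank $i$ are ever built, so the total cost is $O(\sum_i nn'/4^i)=O(n^2)$.
\end{enumerate}

For a reveal on $B$, start from the cells of value $\kappa(B)$ in its maximal bundles and descend through all child cells of that value. This lists the required edges in time $O(n)$ plus a constant per visited cell. Every visited cell lies above a listed entry or is one. The open block $B$ is never skipped, so a later commit replaces it. That commit sets every listed entry to $\infty$, since either the tail of the edge joins the block or its head is unmarked. It thus updates every visited cell. As $B$ is opened only once, we can charge the descent to these updates.
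\end{proof}

\begin{theorem}\label{thm:time}
\LC can be implemented to compute $S_T$, the graph $H_T$, and the hierarchy of all components of $H_0,\dots,H_T$ in time $O(n^2)$.
\end{theorem}

\begin{proof}
By (I1), the algorithm returns $S_T$. The commits record the time at which each vertex is eliminated, and these times determine $H_T$. The component of a vertex does not change during an interval that is skipped. Hence the commits that unite several blocks list every nonsingleton component, the time $t$ at which it forms, and its \emph{children}, the components of $H_{t-1}$ inside it.

\subparagraph{Times.}
Start with $\theta(e)=1+\max_f m(f)-m(e)$, so that $L=O(w)$. If $L>\sqrt n$, then $w=\Omega(\sqrt n)$. In that case, we use \cite{PT} to replace the times by their ranks in constant time per edge, after which $L=O(\log n)$. In both cases, $L=O(w)$ and $L=O(\sqrt n)$. A subset of $A$ can be stored as a bit vector of $q=\lceil n/w\rceil$ words, and
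\begin{equation}\label{eq:q}
(L+1)\,q=O(n).
\end{equation}
We can therefore afford $O(n(L+1))$ operations on whole bit vectors.

\subparagraph{Clusters.}
Each cluster $X$ stores its members as a list and as a bit vector. It also stores a bit vector $N(X)$ of the tails of all revealed edges with head in $X$. Tables give the block and the $j$-cluster of each vertex. A union of two clusters takes two vector operations and a relabeling of the smaller cluster. The relabelings cost $O(n\log n)$ per level, hence $O(n^2)$ overall.

A reveal builds the bit vector of the new tails and adds it to $N(X)$ for the $L+1$ clusters $X$ containing $B$. A commit reads the edge lists of the open blocks that it replaces. Each edge is revealed at most once, so these lists have total length $O(n^2)$. Finding and relabeling the blocks of $W$ takes time $O(n)$ per round.

\subparagraph{The set $U$.}
Keep the bit vectors $Z_j=\{v\mid\text{bit $j$ of $\ell(v)$ is }0\}$. On level $j$, all clocks in $W$ agree above bit $j$. So $U=W\cap Z_j$ if this set is nonempty, and $U=W$ otherwise. The termination test is $Z_L=\emptyset$. We evaluate these expressions, and pick a vertex of $U$, only at the start of a level and after a skip.

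A skip turns exactly one bit of the clock from $0$ to $1$. By Lemma~\ref{lem:count}, the creation and the skips of one block therefore flip $O(L+1)$ clock bits in total. Each flip takes one vector operation on some $Z_j$. We may also spend time $O(L+1)$ per skip to visit all levels, since $n(L+1)^2=O(n^2)$.

\subparagraph{The test in line~\ref{ln:test}.}
Each $j$-cluster $X$ has a pointer to a word position. The test evaluates $(N(X)\cap U)\setminus X$ word by word from this position. It moves the pointer past zero words and extracts $x$ from the first nonzero word. The pointer is reset when $X$ is formed, when $d_j(X)$ changes, and when a reveal or commit takes place inside $X$. By Lemma~\ref{lem:inv}(c), every vertex of $N(X)\setminus X$ in a passed word has clock at least $d_j(X)$. Until the next reset, such a vertex cannot belong to $U$ while $X$ is on the stack. So the test is correct.

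Divide the life of each cluster into \emph{periods} at its resets. The pointer moves at most $q$ times per period. Consider a period in which a $j$-cluster $X$ is tested. It cannot be ended by a skip on a lower level, by Lemma~\ref{lem:inv}(d). Nor can it be ended by a skip on a higher level. In that case $X$ would have been one and the same block throughout the period, which contradicts Lemma~\ref{lem:count}. So the period ends with a merge, a skip on level $j$, a reveal, a commit, or the termination of the algorithm. These events end $O(n(L+1))$ periods in total. By \eqref{eq:q}, all pointer moves together cost $O(n^2)$.

The remaining work is covered by Lemma~\ref{lem:keys} or takes constant time per iteration of the inner loop. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{The Survivors Are Exactly the \RVput Winners}\label{sec:correct}

We now connect the survival process with River. The following theorem is the counterpart of the characterization by the \FUN diagram in \cite{DMN}. We prove it directly, in a way that yields each certificate in time $O(n)$.

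\begin{theorem}\label{thm:char}
For every profile $\Pref$, we have $\RVput(\Pref)=S_T$.
\end{theorem}

\subsection{Forward Direction: Every Root Survives}

\begin{lemma}\label{lem:forward}
Fix a tiebreaker, and let $R_t$ be the forest of accepted edges of time at most $t$. Then $R_t\subseteq H_t$, and every root of $R_t$ belongs to $S_t$.
\end{lemma}

\begin{proof}
Both claims hold for $t=0$. Let $t\ge1$. The head of an accepted edge of time $t$ is a root of $R_{t-1}$. It belongs to $S_{t-1}$ by induction, so $R_t\subseteq H_t$. Now let $y$ be a root of $R_t$. Then $y\in S_{t-1}$, and every edge $(x,y)$ of time $t$ lies in $H_t$. Such an edge was rejected by the cycle condition, so $y$ reaches $x$ in $R_t\subseteq H_t$. Thus $x\in C_t(y)$, and $y\in S_t$.
\end{proof}

This proves $\RVput(\Pref)\subseteq S_T$. Any two survivors are joined by an edge of $E$, so they lie in the same component $C^*$ of $H_T$. By Lemma~\ref{lem:forward}, the graph $H_T$ contains a spanning tree rooted at a survivor. Hence every component of $H_T$ other than $C^*$ is entered by an edge of $H_T$.

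\subsection{Backward Direction: Nested Trees as Certificates}

\begin{definition}
A spanning tree $R\subseteq H_T$ is \emph{nested} if, for every $t$ and every component $C$ of $H_t$, the induced subgraph $R[C]$ is a spanning tree of $C$ contained in $H_t$.
\end{definition}

\begin{lemma}\label{lem:trees}
Every survivor is the root of a nested tree. After $O(n^2)$ preprocessing, such a tree can be computed in time $O(n)$ per survivor.
\end{lemma}

\begin{proof}
Take the hierarchy from Theorem~\ref{thm:time}. Let $C$ be a component formed at time $t$ from $r\ge2$ children. Contracting the children in $H_t[C]$ gives a strongly connected graph. Choose one of its nodes, and keep a spanning tree directed away from it and one directed towards it. These at most $2(r-1)$ edges, each represented by an edge of $H_t$, form the \emph{skeleton} of $C$. The skeleton is strongly connected. A pair of vertices lies in different children of at most one component, so all skeletons can be built in time $O(n^2)$. In the same time, we tabulate for each $C$ and each $v\in C$ the child containing $v$.

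For $v\in C$, define a tree $R(C,v)$ on $C$ with root $v$ recursively. For a singleton it has no edges. Otherwise, take a spanning tree of the skeleton, rooted at the child $B$ that contains $v$, and add $R(B,v)$. Every other child $B'$ is entered by exactly one chosen edge. If $v'$ is the head of this edge, add $R(B',v')$. All edges of $R(C,v)$ belong to $H_t$, where $t$ is the time at which $C$ forms.

Given $a\in S_T$, take $R(C^*,a)$. For every other component $C$ of $H_T$, add an edge $(u,v)$ of $H_T$ entering $C$, fixed during preprocessing, together with $R(C,v)$. The graph of components is acyclic, so the result is a spanning tree with root $a$. It is nested by construction. A component with $r$ children takes time $O(r)$, and the hierarchy has fewer than $2n$ nodes.
\end{proof}

As in \cite{DMN,Mal}, we turn a tree into a tiebreaker by giving its edges priority.

\begin{lemma}\label{lem:backward}
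Let $R$ be a nested tree with root $a\in S_T$. Let $\tau$ be a tiebreaker in which the edges of $R$ come first among the edges of each time. Then the River diagram of $\tau$ is $R$.
\end{lemma}

\begin{proof}
We show by induction along $\tau$ that River accepts exactly the edges of $R$. An edge of $R$ is accepted, since all edges accepted before it also belong to the tree $R$. Consider an edge $(x,y)\notin R$ of time $t$. By induction, all edges of $R$ of time at most $t$ have already been accepted.

\subparagraph{Case 1: $y$ has an incoming edge of time at most $t$ in $R$.}
Then the branching condition rejects $(x,y)$.

\subparagraph{Case 2: $y$ has no such edge.}
Then either $y=a$, or the incoming edge of $y$ in $R\subseteq H_T$ has time greater than $t$. In both cases $y\in S_t$, and hence $x\in C_t(y)$. The tree $R[C_t(y)]$ is contained in $H_t$, so $y$ is its root. Thus $y$ already reaches $x$, and the cycle condition rejects $(x,y)$.
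\end{proof}

Lemmas~\ref{lem:trees} and~\ref{lem:backward} give $S_T\subseteq\RVput(\Pref)$, which completes the proof of Theorem~\ref{thm:char}. Together with Theorem~\ref{thm:time}, they also prove the upper bound of Theorem~\ref{thm:main}.

\section{Computing the \RVput Winners in Parallel}\label{sec:nc}

In the survival process, each new component may enable the edges that form the next one. We show that such chains of dependencies can be resolved in logarithmically many phases. The analysis follows a heavy path \cite{ST} in the hierarchy of components. Throughout this section the times are ranks, so $T\le n^2$.

\subsection{Improving an Estimate}

An \emph{estimate} is a function $b\colon A\to\{1,\dots,T+1\}$ with $y\in S_{b(y)-1}$ for all $y$. It is \emph{$p$-complete} if $b(y)>t$ whenever $t\le T$, $y\in S_t$, and $|C_t(y)|<2^p$. The constant function $1$ is a $0$-complete estimate.

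Given an estimate $b$, let $G_s$ consist of the edges $(x,y)$ with $\theta(x,y)\le\min\{s,b(y)\}$. Then $G_s\subseteq H_s$. For $c,y\in A$, define
\[
e_c(y)=\min\{\theta(x,y)\mid (x,y)\in E,\ \theta(x,y)\ge b(y),\ c\text{ does not reach }x\text{ in }G_{\theta(x,y)}\},
\]
where an empty minimum is now $T+1$. Let $Q_c\subseteq A\times\{0,\dots,T\}$ be the least set that contains $(c,0)$ and is closed under the following rules.
\begin{itemize}
\item[(Q1)] If $(y,s)\in Q_c$ and $s<T$, then $(y,s+1)\in Q_c$.
\item[(Q2)] Let $(y,s)\in Q_c$, and let $(x,y)$ be an edge of time $r$. If $r\le b(y)$, or if both $s\le b(y)$ and $r\le e_c(y)$, then $(x,\max\{r,s\})\in Q_c$.
\end{itemize}
Say that $y$ is \emph{attached} to $c$ if $(y,s)\in Q_c$ for some $s\le b(y)$. Every vertex is attached to itself. Set
\[
b'(y)=\max\{e_c(y)\mid y\text{ is attached to }c\}.
\]

\begin{lemma}\label{lem:sound}
The function $b'$ is an estimate.
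\end{lemma}

\begin{proof}
We first claim that if $y$ reaches $c$ in $H_s$ for some $s\le b(y)$, then $y\in S_{e_c(y)-1}$. We know that $y\in S_{b(y)-1}$. Suppose that $b(y)\le r<e_c(y)$ and $y\in S_{r-1}$. Every edge $(x,y)$ of time $r$ belongs to $H_r$, and $y$ reaches $x$ in $H_r$ by way of $c$. So $y\in S_r$, and the claim follows by induction.

Next, $(y,s)\in Q_c$ implies that $y$ reaches $c$ in $H_s$. This follows by induction over the rules, because the claim shows that each edge used in (Q2) belongs to $H_r$. Applying the claim to a vertex $y$ attached to $c$ proves the lemma.
\end{proof}

\subsection{Doubling the Size of the Known Components}

\begin{lemma}\label{lem:double}
If $b$ is $p$-complete, then $b'$ is $(p+1)$-complete.
\end{lemma}

\begin{proof}
Let $y\in S_t$ with $t\le T$ and $|C_t(y)|<2^{p+1}$. Put $D_t=C_t(y)$. For $s=t,\dots,1$, let $D_{s-1}$ be a largest component of $H_{s-1}$ inside $D_s$. Write $D_0=\{c\}$. For $v\in D_t$, let $s(v)$ be the least $s$ with $v\in D_s$.

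If $r<s(v)$, then $|C_r(v)|\le|D_{s(v)}|/2<2^p$. Since $b$ is $p$-complete,
\begin{equation}\label{eq:light}
r<s(v)\text{ and }v\in S_r\quad\Longrightarrow\quad b(v)>r.
\end{equation}
In particular, every edge of $H_s$ with head in $D_s\setminus D_{s-1}$ belongs to $G_s$. It follows by induction on $s$ that $c$ reaches all of $D_s$ in $G_s$. Indeed, each vertex of $D_s\setminus D_{s-1}$ is reached from $D_{s-1}$ by a path consisting of such edges.

We deduce that, for $z\in D_t$,
\begin{equation}\label{eq:heavy}
s(z)\le r\le t\text{ and }z\in S_r\quad\Longrightarrow\quad s(z)\le b(z)\text{ and }e_c(z)>r.
\end{equation}
The first inequality is trivial for $z=c$ and follows from \eqref{eq:light} otherwise. For the second, let $(x,z)$ have time $r'$ with $b(z)\le r'\le r$. Then $x\in C_{r'}(z)=D_{r'}$, so $c$ reaches $x$ in $G_{r'}$.

We now show by induction on $s\le t$ that $(v,s)\in Q_c$ for all $v\in D_s$. This is clear for $s=0$, and (Q1) covers $v\in D_{s-1}$. For $v\in D_s\setminus D_{s-1}$, follow a path in $H_s[D_s]$ from $v$ until it first meets $D_{s-1}$. Let $(x,z)$ be its last edge, of time $r\le s$. By induction, $(z,s(z))\in Q_c$. Also $z\in S_{r-1}$. If $r\le s(z)$, then $r\le b(z)$ by \eqref{eq:light}. If $r>s(z)$, then $s(z)\le b(z)$ and $r\le e_c(z)$ by \eqref{eq:heavy}. In both cases, (Q2) and (Q1) give $(x,s)\in Q_c$. The other edges of the path belong to $G_s$, so (Q2) yields $(v,s)\in Q_c$.

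In particular, $(y,s(y))\in Q_c$. By \eqref{eq:heavy}, the vertex $y$ is attached to $c$, and $b'(y)\ge e_c(y)>t$.
\end{proof}

\begin{theorem}\label{thm:nc}
The set $\RVput(\Pref)$ can be computed in $\mathtt{NC}^3$, that is, by uniform circuits of polynomial size, bounded fan-in, and depth cubic in the logarithm of the input size.
\end{theorem}

\begin{proof}
Margins and their ranks are obtained by counting and comparing. Start with $b\equiv1$ and replace $b$ by $b'$ a total of $\lfloor\log_2 n\rfloor+1$ times. By Lemmas~\ref{lem:sound} and~\ref{lem:double}, the final estimate satisfies $b(y)=T+1$ exactly for $y\in S_T$. These vertices are the winners by Theorem~\ref{thm:char}.

A phase consists of comparisons and two layers of reachability computations in graphs of polynomial size. The first layer treats the graphs $G_s$, and the second computes the sets $Q_c$. Reachability is in $\mathtt{NC}^2$ by repeated matrix squaring, which gives the stated depth.
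\end{proof}

\section{Limits of Fusing Universes}\label{sec:limits}

\subsection{Quadratic Time Is Necessary}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
A randomized algorithm that, on every input, outputs some \RVput winner with probability at least $2/3$ reads $\Omega(n^2)$ margins in the worst case.
\end{theorem}

\begin{proof}
Partition $A$ into $\{z\}$, $X$, and $Y$, with $|X|\ge|Y|=k=\lfloor(n-1)/2\rfloor$. For $x\in X$ and $y\in Y$, let $m(z,x)=6$, $m(y,z)=2$, and $m(x,y)\in\{0,4\}$. All other pairs have margin $0$. If every $y\in Y$ has an incoming edge of margin $4$, then the accepted edges of margins $6$ and $4$ form a spanning tree with root $z$. So $z$ is the only winner. If some $y\in Y$ has no such edge, then the cycle condition cannot reject $(y,z)$, and $z$ is not a winner.

Form a random input by giving each $y\in Y$ exactly one incoming edge of margin $4$, chosen uniformly and independently. Form a second input by changing this margin to $0$ for a uniformly random $y$. Run the algorithm on both inputs with the same random bits. The probabilities of the output $z$ differ by at least $1/3$. So the first run reads the changed pair with probability at least $1/3$.

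Suppose that the algorithm reads at most $Q$ pairs. For each $y$, the edge of margin $4$ is among the first $\lfloor k/6\rfloor$ distinct pairs read in $X\times\{y\}$ with probability at most $1/6$. For at most $6Q/k$ vertices $y$, more than $k/6$ of these pairs are read. Hence $1/3\le1/6+6Q/k^2$, and $Q\ge k^2/36$.
\end{proof}

\subsection{The Union of All River Diagrams Is Hard to Compute}

\begin{theorem}\label{thm:np}
Given a profile and an edge of its margin graph, it is \NP-complete to decide whether the edge belongs to the River diagram of some tiebreaker. This holds even if all edges have margins in $\{0,2,4,6\}$.
\end{theorem}

\begin{proof}
A tiebreaker witnesses membership in \NP. For hardness, take a formula in conjunctive normal form with variables $x_1,\dots,x_k$ and no empty clause. The alternatives are the $2k$ literals, the clauses, and three further vertices $s,r,f$. The edges of margin $6$ lead
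\begin{itemize}
\item from $s$ to every literal, and from every literal to each clause containing it;
\item from every vertex of a layer to every vertex of the next layer in the sequence
$\{r\}$, $\{x_1,\bar x_1\}$, \dots, $\{x_k,\bar x_k\}$, $\{f\}$.
\end{itemize}
Every clause has an edge of margin $4$ to $s$. The edge $(f,s)$ has margin $2$, and all remaining pairs have margin $0$. A profile with these margins can be built in polynomial time. We ask about the edge $(f,s)$.

The edges of margin $6$ form an acyclic graph whose sources are $s$ and $r$. River therefore accepts exactly one of them into each other vertex, and every such choice arises from some tiebreaker. The result is two trees, with roots $s$ and $r$. All edges of margin $4$ are rejected if and only if every clause lies in the tree of $s$. Thus $(f,s)$ is accepted if and only if every clause lies in the tree of $s$ and $f$ lies in the tree of $r$.

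Suppose that this happens. The tree path from $r$ to $f$ contains one literal of each variable. Make these literals false. The parent of each clause lies in the tree of $s$, so it is not on the path and is true. Hence the formula is satisfied.

Conversely, take a satisfying assignment. Choose the path from $r$ to $f$ through the false literals, attach the true literals to $s$, and attach each clause to one of its true literals. River then accepts $(f,s)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Given the margins, finding one River winner and finding all PUT winners with certificates have the same complexity on the word RAM, namely $\Theta(n^2)$. The winners can also be computed in \NC. The edges behave differently: unless $\mathtt{P}=\NP$, no polynomial-time refinement of the \FUN diagram equals the union of all River diagrams.

Two questions remain. Our quadratic bound uses word operations, and we do not know whether it can be attained by an algorithm that only compares margins and does not pack bits. It would also be interesting to know whether the winner problem lies in $\mathtt{NL}$, as it does for Beat Path.

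\end{document}
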